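\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}
\newcommand{\dmax}{d_{\max}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ptitle}[1]{\smallskip\noindent\textbf{#1.}}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}

\title{Asymmetric Max-Min Diversification via Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Asymmetric Max-Min Diversification (AMMD), we are given $n$ points whose distances satisfy the directed triangle inequality, and we must pick $k$ of them so that the closest ordered pair is as far apart as possible. Kumpulainen, Adriaens and Tatti obtained a $\frac{1}{6k}$-approximation by searching an auxiliary digraph for a maximum antichain, a chordless cycle and a long shortest path, the last by fast matrix multiplication.

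We give a simpler proof of their result, in which one bipartite matching and one breadth-first search replace the three searches. The argument yields the factor $\frac{1}{6(k-1)}$ in deterministic $n^{2+o(1)}$ time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Choosing a few mutually dissimilar items is a recurring task in search, summarization and facility location. The max-min model describes the items by a set $U$ of $n$ points with distances $d$, and rates a selection $S\subseteq U$ by
\[
 \diver(S)=\min\{d(u,v) : u,v\in S,\ u\ne v\}.
\]
The goal is a set of $k$ points with the highest score. For symmetric distances, a greedy rule achieves half of the optimum. Travel times and distances in directed networks are not symmetric, however, and on such inputs the same rule can score zero although the optimum is positive.

Kumpulainen, Adriaens and Tatti~\cite{kat} introduced the asymmetric problem, AMMD, and proved that it can be approximated within a factor of $\frac1{6k}$. Their main theorem gives this guarantee for three algorithms, BAC, BCR and BCF, with respective running times
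\begin{equation}
\label{eq:times}
 \bigO(n^{2+\omega}\log k),\qquad
 \bigO(n^{2+\omega}\log k\log n),\qquad
 \bigO(n^{\omega}\log k\log n),
\end{equation}
where $\omega$ is the exponent of matrix multiplication.\footnote{We take $\omega>2$ to be any constant for which $n\times n$ matrices can be multiplied in $\bigO(n^\omega)$ time. Thus $n^\omega$ absorbs $n^{2+o(1)}$, as it does in the analysis of~\cite{kat}.}

\ptitle{Results and techniques}
We give a short proof of the following theorem. It attains the approximation factor of~\cite{kat} within all three time bounds at once.

\begin{theorem}
\label{thm:main}
The algorithm BAM of Section~\ref{sec:method} approximates AMMD within a factor of $\frac1{6(k-1)}$. It computes $\bigO(\log n)$ maximum matchings in bipartite graphs with at most $2n$ vertices, and uses $\bigO(n^2\log n)$ additional time. In particular, it can be implemented in deterministic $n^{2+o(1)}$ time.
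\end{theorem}

Like~\cite{kat}, we pass to well-separated centers and look for an independent set in the digraph of short distances between them. Their proof then relies on antichains, and splits according to whether this digraph is acyclic. We instead apply K\H{o}nig's theorem to the digraph as it stands. Either the vertex cover misses $k$ centers, which are then independent, or the matching edges lead from some center to a distant one. A shortest path between these two centers then contains a solution.

Two observations account for the savings. First, the separation of the centers already excludes backward edges on the part of the path that we use. Acyclicity is therefore irrelevant, and we need no chordless cycles, no bound on cycle lengths and no condensation. Second, the matching supplies the endpoints of the path, so we need neither a maximum antichain nor a search over all pairs by matrix powers.

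\ptitle{Roadmap}
Section~\ref{sec:related} credits earlier work and Section~\ref{sec:prelim} fixes notation and recalls K\H{o}nig's theorem. Section~\ref{sec:method} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:appendix}, which Theorem~\ref{thm:main} does not need, shows that the same lemmas give the guarantees of BAC, BCR and BCF themselves.

\section{Related Work}
\label{sec:related}

\ptitle{Symmetric distances}
Tamir~\cite{tamir} and Ravi et al.~\cite{ravi} proved the factor $\frac12$ for the greedy rule, and the latter showed that improving it is NP-hard. Guessing the optimum and working in a threshold graph is the bottleneck technique of Hochbaum and Shmoys~\cite{hs}. Recent work on fairness constraints, such as~\cite{mns,mtw}, also concerns symmetric distances.

\ptitle{AMMD}
The closest work is~\cite{kat}, which contains the only earlier proof of the guarantee that we know of. We keep three of its ideas: clustering by the larger of the two directed distances at the cost of a factor of three, taking every second vertex of a shortest path, and binary searching with a test that need not be monotone. We prove what we use of each.

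\ptitle{Paths and independent sets}
Proposition~\ref{prop:konig} below is the classical construction by which Fulkerson~\cite{fulkerson} derived Dilworth's theorem from K\H{o}nig's. It is mentioned in~\cite{kat} as a way to find antichains after taking a transitive closure. We use it without the closure. The theorem of Gallai and Milgram~\cite{gm} is a related bound, which covers a digraph by paths alone.

\section{Notation and Preliminaries}
\label{sec:prelim}

\ptitle{Graphs}
Our digraphs have no loops, and $uv$ denotes an edge from $u$ to $v$. Paths and cycles are directed. A single vertex counts as a path, and two opposite edges count as a cycle. A \emph{shortest} path is one with the fewest edges. A vertex set is \emph{independent} if no edge has both ends in it.

\ptitle{AMMD problem}
The function $d\colon U\times U\to\mathbb R_{\ge0}$ satisfies $d(u,u)=0$ and $d(u,v)\le d(u,w)+d(w,v)$ for all $u,v,w\in U$. We write $\dmax(u,v)=\max\{d(u,v),d(v,u)\}$.

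\begin{prob}[AMMD]
For a space $(U,d)$ and an integer $2\le k\le n$, maximize $\diver(S)$ over all $k$-element sets $S\subseteq U$.
\end{prob}

Fix an optimal set $O$ and let $R^*=\diver(O)$. If $R^*=0$ then every answer is optimal, so the analysis assumes $R^*>0$.

\ptitle{Bipartite matchings}
K\H{o}nig's theorem~\cite{konig} states that a maximum matching and a minimum vertex cover of a bipartite graph have the same size. Given the matching, one search along alternating paths finds the cover in linear time. For digraphs this has the following consequence.

\begin{prop}
\label{prop:konig}
Let $G=(V,E)$ be a digraph. With one bipartite matching computation and $\bigO(|V|^2)$ additional time, we can find a spanning subgraph $F$ made of vertex-disjoint paths and cycles, and an independent set $I$ of $G$, such that $F$ has at most $|I|$ path components.
\end{prop}

\begin{proof}
Take two copies $v^+,v^-$ of each vertex, and join $u^+$ to $v^-$ for each $uv\in E$. Let $M$ be a maximum matching and $K$ a vertex cover with $|K|=|M|$. In $F=(V,M)$ all in- and out-degrees are at most one, so $F$ consists of cycles and $|V|-|M|$ paths. The set $I$ of vertices with no copy in $K$ is independent, and $|I|\ge|V|-|K|$.
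\end{proof}

\section{Ball-and-matching method}
\label{sec:method}

Section~\ref{sec:test} describes a test that, for a given radius $r>0$, tries to find $k$ points with score at least $r/(2k-2)$. Section~\ref{sec:search} searches for the radius.

\subsection{Testing a single radius}
\label{sec:test}

\ptitle{Choosing centers}
An \emph{$r$-net} is an inclusion-maximal set $N\subseteq U$ such that
\begin{equation}
\label{eq:sep}
 \dmax(u,v)\ge r\qquad\text{for all distinct }u,v\in N.
\end{equation}
One greedy pass over $U$ finds such a set.

\begin{lemma}
\label{lem:net}
If $3r\le R^*$, then every $r$-net $N$ contains a set $S$ with $|S|=k$ and $\diver(S)\ge r$.
\end{lemma}

\begin{proof}
By maximality, each $u\in O$ has some $u'\in N$ with $\dmax(u,u')<r$. For distinct $u,v\in O$, the triangle inequality gives $d(u',v')>d(u,v)-2r\ge r$. Take $S=\{u':u\in O\}$.
\end{proof}

\ptitle{The test}
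Let $G(N,\sigma)$ be the digraph on $N$ with an edge $uv$ whenever $u\ne v$ and $d(u,v)<\sigma$. Its independent sets have score at least $\sigma$. We call $(x,y)$ a \emph{far pair} of a digraph on $N$ if that digraph has a path from $x$ to $y$ and $d(x,y)\ge r$. Algorithm~\ref{alg:test} gives the test.

\begin{algorithm}[ht]
\caption{\textsc{Test}$(r)$.}
\label{alg:test}
\begin{algorithmic}[1]
\Require space $(U,d)$, integer $k\ge2$ and radius $r>0$.
\State $N\gets$ an $r$-net, and $G\gets G(N,\,r/(2k-2))$.
\State $(F,I)\gets$ the result of Proposition~\ref{prop:konig} for $G$.
\If{$|I|\ge k$} \Return any $k$ points of $I$.
\EndIf
\If{$F$ has a far pair $(x,y)$}
 \State $(v_0,\dots,v_\ell)\gets$ a shortest path from $x$ to $y$ in $G$.
 \State \Return $\{v_0,v_2,\dots,v_{2k-2}\}$.
\EndIf
\State \Return failure.
\end{algorithmic}
\end{algorithm}

A far pair of $F$ is also a far pair of $G$. The next lemma therefore shows that any set returned by the test consists of $k$ independent vertices.

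\begin{lemma}
\label{lem:path}
Let $N$ be an $r$-net and $0<\sigma\le r/(2k-2)$. Let $(x,y)$ be a far pair of $G(N,\sigma)$, and let $(v_0,\dots,v_\ell)$ be a shortest path from $x$ to $y$. Then $\ell>2k-2$, and $\{v_0,v_2,\dots,v_{2k-2}\}$ is independent.
\end{lemma}

\begin{proof}
The triangle inequality along the path gives
\begin{equation}
\label{eq:forward}
 d(v_i,v_j)<(j-i)\sigma\le r\qquad\text{whenever }0<j-i\le2k-2.
\end{equation}
Since $d(v_0,v_\ell)\ge r$, it follows that $\ell>2k-2$. Now let $i<j\le2k-2$ be even. There is no edge $v_iv_j$, as it would shorten the path. There is no edge $v_jv_i$, as \eqref{eq:sep} and \eqref{eq:forward} force $d(v_j,v_i)\ge r\ge\sigma$.
\end{proof}

\begin{lemma}
\label{lem:success}
If $3r\le R^*$, then \textsc{Test}$(r)$ does not fail.
\end{lemma}

\begin{proof}
Suppose that $|I|<k$. We show that $F$ has a far pair. Two vertices on a cycle of $F$ reach each other, so by \eqref{eq:sep} they form a far pair in at least one order. If $F$ has no cycle, then it covers $N$ with fewer than $k$ paths. Two of the $k$ points from Lemma~\ref{lem:net} lie on the same path, and they form a far pair.
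\end{proof}

\subsection{Searching for the radius}
\label{sec:search}

\ptitle{The BAM algorithm}
Since $R^*$ is one of the input distances, it suffices to try one third of each distance as the radius. BAM (ball-and-matching), given as Algorithm~\ref{alg:bam}, runs a binary search over these candidates.

\begin{algorithm}[ht]
\caption{BAM$(U,d,k)$.}
\label{alg:bam}
\begin{algorithmic}[1]
\Require space $(U,d)$ and integer $k\ge2$.
\State Sort the distinct positive distances as $R_1<\dots<R_m$.
\State $a\gets0$, $b\gets m+1$, and $S\gets$ any $k$ points.
\While{$b-a>1$}
 \State $t\gets\lfloor(a+b)/2\rfloor$.
 \If{\textsc{Test}$(R_t/3)$ returns a set} store it in $S$ and let $a\gets t$.
 \Else{} $b\gets t$.
 \EndIf
\EndWhile
\State \Return $S$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R^*=R_j$. By Lemma~\ref{lem:success}, no test with $t\le j$ fails. Hence $b>j$ throughout, and $a=b-1\ge j$ at the end. The output is an independent set of size $k$ from \textsc{Test}$(R_a/3)$, so
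\[
 \diver(S)\ge\frac{R_a/3}{2k-2}\ge\frac{R^*}{6(k-1)}.
\]

Sorting takes $\bigO(n^2\log n)$ time, and there are $\bigO(\log n)$ tests. Apart from the matching, a test takes $\bigO(n^2)$ time: it builds $N$ and $G$, looks for a far pair by following $F$ for at most $n$ steps from each vertex, and runs at most one breadth-first search. The matching is a unit-capacity maximum flow problem with $\bigO(n^2)$ edges. Van den Brand et al.~\cite{brand} solve maximum flow with $e$ edges and polynomially bounded integer capacities in deterministic $e^{1+o(1)}$ time, which gives $n^{2+o(1)}$ in total.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

We derived the known guarantee for AMMD from K\H{o}nig's theorem, the triangle inequality and the pigeonhole principle. As in~\cite{kat}, a fast flow algorithm serves only the running time. With the textbook matching algorithm of Hopcroft and Karp~\cite{hk}, BAM takes $\bigO(n^{2.5}\log n)$ time.

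Matching is inherent in the problem. Given a bipartite graph with sides $X$ and $Y$, set $d(x,y)=0$ for each edge with $x\in X$ and $y\in Y$, and give all other ordered pairs of distinct vertices distance $1$. The triangle inequality holds because no two zero-length edges are consecutive. Any positive approximation factor decides whether the graph has $k$ independent vertices, that is, whether its maximum matching has at most $n-k$ edges. Our argument does not settle whether the factor can be improved beyond order $1/k$.

\appendix
\section{Proofs for BAC, BCR and BCF}
\label{sec:appendix}

The theorem of~\cite{kat} names three specific algorithms, so we also verify it in that form. Chordless cycles, antichains and matrix powers appear here only because those algorithms compute them, and the case distinction follows~\cite{kat}.

\ptitle{The algorithms}
A \emph{round} at radius $r$ builds an $r$-net $N$ and runs a subroutine \textsc{Extract} on $G=G(N,r/(2k))$. Let $G_c$ be the acyclic digraph obtained by contracting the strong components of $G$. The subroutine computes
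\begin{itemize}
\item a chordless cycle $C$ of $G$, if $G$ has a cycle;
\item a maximum antichain $A$ of $G_c$, that is, a largest set of mutually unreachable vertices;
\item a shortest path $L$ of $G_c$ that is as long as possible, up to length $2k-1$.
\end{itemize}
It chooses among them according to the largest of $|C|$, $2|A|-1$ and $|L|$, where sizes count vertices. It then takes all of $A$, or every second vertex of $C$ or $L$, with one point representing each contracted component.\footnote{On an odd cycle, the first and last odd-indexed vertices are adjacent. We read the final greedy selection in~\cite{kat} as keeping at most one of them.} These points are independent in $G$, and the round succeeds by returning $k$ of them if there are that many.

BAC runs a round for every positive distance $r$. BCR adds $\bigO(\log n)$ calls to \textsc{Extract} with other thresholds after each successful round. BCF binary searches over the distances $r$ and then makes $\bigO(\log n)$ further calls. Each algorithm outputs the best set it has seen, so the further calls cannot lower the score.

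\begin{theorem}[\cite{kat}]
BAC, BCR and BCF are $\frac1{6k}$-approximations for AMMD, with the running times in~\eqref{eq:times}.
\end{theorem}

\begin{proof}
Let $R'$ be the smallest distance that is at least $R^*/3$, and consider a round at a distance $r\le R'$. Its net contains a $k$-set $S$ with $\diver(S)\ge r$. For $r<R'$ this is Lemma~\ref{lem:net}. For $r=R'$ it is the same lemma at radius $R^*/3$, because no distance lies in $[R^*/3,R')$.

If $C$ exists, then two of its vertices form a far pair by \eqref{eq:sep}, and Lemma~\ref{lem:path} gives $|C|\ge2k$. Otherwise $G_c=G$, and $S$ is an antichain or contains a far pair. Then $|A|\ge k$ or, by Lemma~\ref{lem:path}, $|L|\ge2k-1$. In every case the chosen object yields $k$ points, so the round succeeds. Hence all three algorithms run a successful round with $r\ge R'$; for BCF this is the binary search argument of Section~\ref{sec:search}. That round scores at least $R'/(2k)\ge R^*/(6k)$.

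The algorithms call \textsc{Extract} $\bigO(n^2)$, $\bigO(n^2\log n)$ and $\bigO(\log n)$ times, so it remains to implement a round in $\bigO(n^\omega\log k)$ time. Building $N$, $G$ and $G_c$ takes $\bigO(n^2)$ time. So does finding $C$: take a shortest cycle $(v_0,\dots,v_\ell,v_0)$ through a vertex of a nontrivial strong component, and keep the segment closed by an edge $v_jv_i$ with $j-i>0$ smallest. For $A$, compute the transitive closure of $G_c$ in $\bigO(n^\omega)$ time~\cite{fm} and apply Proposition~\ref{prop:konig} to it. Here $F$ has no cycles and an antichain meets each path at most once, so $I$ is a maximum antichain. For $L$, we proceed as in~\cite{kat}. Let $B$ be the Boolean adjacency matrix of $G_c$ with ones on the diagonal. The entries in which $B^t$ and $B^{t-1}$ differ are the pairs whose shortest path has $t$ edges. Repeated squaring and a binary descent find the largest $t\le2k-1$ with such an entry in $\bigO(\log k)$ products, and a breadth-first search recovers the path.
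\end{proof}

\end{document}
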